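# Spatial mixing and almost linear time sampling for Bayesian inverse problems with self-decomposable priors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider linear inverse problems, such as deconvolution, in which $N$ independent function-valued unknowns on $\mathbb Z^d$ are observed through a local forward map in Gaussian noise. The priors are self-decomposable with stretched-exponential tails. This class contains the gamma and Bessel-K priors of every shape, including the singular ones that are not log-concave. For data drawn from the model, we prove that the posterior has no phase transition: correlations decay in every dimension and at every noise level. We deduce that the posterior can be sampled in total variation with $N^{1+o(1)}$ prior draws and arithmetic operations, uniformly in the discretization. Local marginals can be sampled at a cost independent of $N$. Without self-decomposability, the decay of correlations can fail.

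## 1. Introduction

This article concerns the cost of sampling posteriors with sparsity-promoting priors when both the unknown and the data are large. Function-space MCMC is designed to withstand mesh refinement for a fixed data set. Hosseini and Johndrow [14] gave such a guarantee for the random coefficient autoregressive (RCAR) algorithm, which handles non-Gaussian priors such as the gamma prior.

Two gaps separate that guarantee from its use in imaging. It requires a tail condition on the likelihood that excludes deconvolution [14, Sec. 5.3]. It also does not control the cost as the number of observations grows. The second gap is the serious one. The posterior is a strongly interacting, non-convex random field, and such fields can have phase transitions. We show that self-decomposability of the prior rules this out.

### 1.1 Local inverse problems

Let $V\subset\mathbb Z^d$ be a set of $N$ *cells*, with the sup-norm distance. Write $\bar A$ for the set of cells within distance one of $A\subset V$, and $\bar v$ when $A=\{v\}$. The unknown is $u=(u_v)_{v\in V}$, where the $u_v\sim\mu_v$ are independent and take values in separable Banach spaces. The data are
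$$
Y_a=(Gu)_a+W_a,\qquad (Gu)_a=\sum_{v\in\bar a}G_{av}u_v,\qquad a\in V. \tag{1}
$$
Here the $G_{av}$ are bounded linear maps into $\mathbb R^m$, and the $W_a$ are standard Gaussian, independent of each other and of $u$. With $\mu=\bigotimes_v\mu_v$, the posterior is
$$
\nu^y(du)\propto\exp\Big(-\tfrac12\sum_a|y_a-(Gu)_a|^2\Big)\mu(du).
$$
Cell $v$ enters the data through the finite-dimensional vector $X_v=(G_{av}u_v)_{a\in\bar v}$.

**Definition 1.** A random vector $X$ is *self-decomposable* if for every $s\in(0,1)$ there is an independent $\xi_s$ such that $sX+\xi_s$ has the law of $X$.

These are the laws preserved by autoregressive proposals of every step size. Hosseini [13] used this property to construct MCMC algorithms. We use it to analyze the posterior itself.

### 1.2 Overview of main results

Suppose that each $X_v$ is self-decomposable, with stretched-exponential tails at scale $K$ (Assumption 1). The parameter $K$ is a signal-to-noise ratio and may be arbitrarily large. The constants below do not depend on $N$, on $K$, or on the dimensions of the Banach spaces. Expectations include the randomness of the data (1).

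**Main Result 1.** *If two sets of cells $B,F$ are at distance greater than $\ell\ge K^C$, then their conditional mutual information satisfies*
$$
I(u_B;u_F\mid Y)\le|B|\exp(-\ell^\gamma).
$$
*The bound persists after conditioning on any other cells.*

**Main Result 2.** *For every $B\subset V$, the posterior law of $u_B$ can be sampled with expected total variation error $\varepsilon$ at expected cost*
$$
|B|\exp\big(K^C+C\log^{1-c}(|B|/\varepsilon)\big).
$$
*No warm start is needed, and the priors are accessed only through independent draws.*

For fixed $K$, the full posterior therefore costs $N^{1+o(1)}$, even at inverse-polynomial accuracy. This is optimal up to the $o(1)$, since the output has $N$ cells. We also show that RCAR, applied cell by cell, has autocorrelations that decay at a rate independent of $N$ and of the discretization (Theorem 5).

The proofs rest on one inequality. Suppose we are given side information that is a priori independent of $u_v$. It shifts the posterior means of $X_v$ and of $Gu$. Under self-decomposability, these two shifts have nonpositive expected inner product (Lemma 1). Summing over a ball bounds the effect of distant information inside the ball by its effect on the boundary, and this forces decay.

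### 1.3 Relevant literature

Spectral gaps that are uniform under mesh refinement are proved in [12, 15] for Gaussian priors and in [14, 24] for certain non-Gaussian priors. They are not uniform in the number of observations. Explicit gaps for Gaussian priors and smooth convex potentials are given in [1].

Rates that are uniform in the size of an image are known for localized Gibbs samplers under convexity assumptions. The targets are Gaussian in [17] and blockwise log-concave in [23], while [10] treats total variation priors under a dominance condition. We assume no convexity, diagonal dominance or injectivity. To our knowledge, no polynomial-time sampler was known for deconvolution with singular gamma priors at arbitrary noise levels when $d\ge2$.

Rebeschini and van Handel [20] showed that conditioning on local observations can create long-range order. Proposition 1 adapts their mechanism to the linear model. El Alaoui and Montanari [9] showed that local estimators are nearly optimal on amenable graphs once a little side information is revealed. That result concerns estimation risk rather than sampling.

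The closest precedent for our passage from spatial mixing to sampling is the work of El Alaoui, Eldan, Gheissari and Piana [8] on the random field Ising model; see also [6]. Assuming mixing in expectation and using monotonicity, they obtain a weak Poincaré inequality and an incremental polynomial-time sampler. Their almost linear bound assumes mixing under worst-case boundary conditions. We have neither monotonicity nor worst-case control.

Several techniques are borrowed. Weak Poincaré inequalities are developed in [2, 21]. Our coupling by finitely many passes of local updates resembles the construction in [4]. Revealing the data gradually is a form of stochastic localization [7]. Differentiation of mutual information in Gaussian channels follows [11, 18], and the iteration over balls is the hole-filling argument of elliptic regularity theory.

### 1.4 An illustrative example in deconvolution

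**Example 1.** Extend the gamma wavelet prior of [14] to a large domain in $\mathbb R^d$ by setting
$$
u(x)=\sum_{z}\sum_{j\ge1}a_j\eta_{zj}\phi_j(x-z),\qquad \eta_{zj}\overset{\rm iid}\sim{\rm Gamma}(\alpha,1).
$$
Here $z$ ranges over a box in $\mathbb Z^d$, the $\phi_j$ are supported in a fixed cube, and $\sum_j|a_j|\|\phi_j\|_{L^1}<\infty$. Let $g$ be a continuous kernel with compact support. We observe $(g*u)(x_i)$ in independent $N(0,\sigma^2)$ noise, at a bounded number of points $x_i$ per unit cube.

Grouping unit cubes into sufficiently large cells and dividing the data by $\sigma$ gives the form (1). When $\alpha<1$, for instance $\alpha=1/5$ as in [14], the posterior density of every coefficient is unbounded at zero. The posterior is therefore never log-concave. ◇

### 1.5 Outline of the article

Section 2 collects standard tools. Sections 3 and 4 state the precise forms of the two main results. Section 5 treats RCAR and the role of self-decomposability, and Section 6 concludes. The proofs are in the appendices.

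## 2. Preliminaries

### 2.1 Results on self-decomposable laws and Gaussian channels

Self-decomposability is preserved by affine maps, independent sums and weak limits. A self-decomposable law is infinitely divisible. For $0<s\le1$, the image of its Lévy measure $\Lambda$ under $z\mapsto sz$ is dominated by $\Lambda$ [22, Sec. 15].

If $X$ is centered, square integrable and infinitely divisible, with Gaussian covariance $\Sigma$ and Lévy measure $\Lambda$, then for Schwartz functions $f$
$$
\mathbb E[Xf(X)]=\Sigma\,\mathbb E\nabla f(X)+\int z\,\mathbb E[f(X+z)-f(X)]\,\Lambda(dz). \tag{2}
$$
This follows by differentiating the Lévy–Khintchine formula and applying Fourier inversion.

Now let $X$ be any square integrable vector, let $W$ be an independent standard Gaussian vector, and let $p$ be the density of $Z=X+W$. Then
$$
\nabla\log p(Z)=-\mathbb E[W\mid Z],\qquad |\nabla\log p(y)|\le3|y|+4\mathbb E|X|. \tag{3}
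$$
The identity is Tweedie's formula, and the bound is [19, Prop. 2]. The I-MMSE identity [11] states that, for $Z_s=\sqrt s\,X+W$,
$$
I(X;Z_t)=\tfrac12\int_0^t\mathbb E\big|X-\mathbb E[X\mid Z_s]\big|^2ds. \tag{4}
$$
We apply (3) and (4) to conditional laws as well.

### 2.2 Notation

Constants $C<\infty$ and $c\in(0,1)$ depend only on $d$ and on the tail exponent $b$ introduced below. They may change from line to line. We write $V_r(v)$ for the set of cells within distance $r$ of $v$, and ${\rm osc}f=\sup f-\inf f$. Markov's inequality is often used in the form
$$
\mathbb P(|R|>e\|R\|_q)\le e^{-q}. \tag{5}
$$
A *heat-bath update* of $\Gamma\subset V$ redraws $u_\Gamma$ from its posterior law given $u_{V\setminus\Gamma}$. The corresponding conditional expectation is $\Pi_\Gamma$.

## 3. Spatial mixing of the posterior

### 3.1 Assumptions on the prior and the forward map

**Assumption 1.** There are $b\ge1$ and $K\ge\max(2,m)$ such that, for every $v$:

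(a) $X_v$ is self-decomposable;

(b) $\|X_v\|_q\le Kq^b$ for all $q\ge1$.

**Remark 1.** The assumption is preserved if $G_{av}$ is replaced by $s_at_vG_{av}$ with $s_a,t_v\in[0,1]$. Discarding an observation amounts to taking $s_a=0$. Conditioning on $u_v$ and subtracting its contribution from the data amounts to taking $t_v=0$. In both cases the reduced data have the law prescribed by the reduced model.

**Example 1 (continued).** Gamma variables are self-decomposable and have $L^q$ norms of order at most $q$. For $\sigma\le1$, Assumption 1 therefore holds with $b=1$ and $K$ proportional to $1/\sigma$. The same constants serve for every domain size and every truncation of the series. The argument also covers Bessel-K, Laplace, logistic and Gaussian coefficients. ◇

### 3.2 Statement of main results: decay of correlations

The first two results concern a single cell. Let $X\in\mathbb R^k$ be self-decomposable and let $W\sim N(0,I_k)$. Suppose that $X$, $W$ and the triple $(U,S,T)$ are independent, and that $X,U$ are square integrable. In applications $U$ is the contribution of the other cells, $T$ is the remaining data, and $S$ is side information. Set $Z=X+U+W$ and
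$$
D=\mathbb E[X\mid Z,S,T]-\mathbb E[X\mid Z,T],\qquad
\Delta=\mathbb E[W\mid Z,T]-\mathbb E[W\mid Z,S,T].
$$
Thus $D$ and $\Delta$ are the changes that $S$ causes in the posterior means of $X$ and $X+U$.

**Lemma 1.** $\mathbb E\langle D,\Delta\rangle\le0$.

The next bound takes the place of injectivity of the forward map. It is uniform in the law of $(U,S,T)$.

**Lemma 2.** *If $k\le3^dK$ and $X$ satisfies the moment bound in Assumption 1(b), then for all $q\ge2$*
$$
\mathbb E|D|^2\le(Kq)^C\big(\mathbb E|\Delta|^2+e^{-q}\big).
$$

**Theorem 1.** *There is $\gamma=\gamma(d,b)\in(0,1)$ with the following property. Under Assumption 1, let $\ell\ge K^C$ be an integer, and let $A,B,F,O\subset V$ with ${\rm dist}(B,F)>\ell$. Then*
$$
I(u_B;u_F\mid Y_O,u_A)\le|B|\exp(-\ell^\gamma).
$$

These results are proved in Appendix A.

## 4. Sampling theory

Assumption 1 is in force throughout this section. We charge one unit for drawing $u_v\sim\mu_v$ together with its vector $X_v$. Real arithmetic, elementary functions, and uniform or normal variates also cost one unit. The discretization thus affects only the price of a prior draw.

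### 4.1 The block sampler

Fix $L\ge K^C$, and put $\ell=\lceil L^{1/(2d^2)}\rceil$ and $J=\lceil L\ell^{-\gamma/2}\rceil$. Tile $\mathbb Z^d$ by a grid of side $\ell$, and call the nonempty intersections of the tiles with $V$ *cubes*. The *block sampler* $P_y$ picks $J$ cubes independently and uniformly, and performs a heat-bath update of their union.

Theorem 1 allows rare regions in which correlations are strong. The blocks are chosen so that, in a domain of size polynomial in $L$, one block can cover all such regions.

**Theorem 2.** *Suppose $N\le L^{2d/\gamma}$. There is a function $\beta\ge0$ with $\mathbb E\beta(Y)\le e^{-L}$ such that, for all $y$, all bounded $f$ and all integers $t\ge\exp(L^{1-c})$,*
$$
{\rm Var}_{\nu^y}(P_y^tf)\le\big(e^{-L}+2\beta(y)\big)({\rm osc}f)^2.
$$

**Theorem 3.** *One step of $P_y$ can be simulated exactly by rejection sampling. If the data and the current state have the joint law (1), then there is an event $\mathcal T$ with*
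$$
\mathbb P(\mathcal T^c)\le e^{-L},\qquad \mathbb E[\,{\rm cost}\cdot\mathbf 1_{\mathcal T}]\le\exp(L^{1-c}).
$$

### 4.2 Statement of main results: almost linear time sampling

Given $\varepsilon\in(0,1/2)$, set
$$
L=K^C+10\log(N/\varepsilon),\qquad M=\lceil L^{2b+6}\rceil,\qquad R=\lceil L^{1/\gamma}\rceil+1,
$$
and let $t=\lceil\exp(L^{1-c})\rceil$ with $c$ as in Theorem 2.

**Algorithm 1.**

1. Draw $\hat u\sim\mu$, and start with an empty data set.
2. For each $a\in V$, draw independent $\zeta_1,\dots,\zeta_M\sim N(0,I_m)$ with average $\bar\zeta$. Set $Z_{aj}=Y_a/\sqrt M+\zeta_j-\bar\zeta$.
3. Add the $Z_{aj}$ to the data set one at a time. After adding $Z_{aj}$, freeze the cells outside $V_R(a)$ and run $t$ steps of the block sampler for the resulting conditional posterior.
4. Return $\hat u$. If the total cost reaches $e^{L/4}$ earlier, stop and return the current state.

**Theorem 4.** *Let $B\subset V$ be nonempty and let $\varepsilon\in(0,1/2)$. Algorithm 1, run on a suitable neighborhood of $B$ with accuracy $\varepsilon/2$, returns $\hat u_B$ with*
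$$
\mathbb E\,d_{TV}\big({\rm Law}(\hat u_B\mid Y),{\rm Law}(u_B\mid Y)\big)\le\varepsilon
$$
*at expected cost at most $|B|\exp\big(K^C+C\log^{1-c}(|B|/\varepsilon)\big)$.*

Theorems 2–4 are proved in Appendix B. By Markov's inequality, the error is at most $\sqrt\varepsilon$ outside a set of data of probability $\sqrt\varepsilon$.

**Example 1 (continued).** For any fixed $\alpha$, $g$ and $\sigma$, the deconvolution posterior can be sampled at cost $N^{1+o(1)}$. Now let $f$ be a bounded function of a fixed number of cells. Averaging $\varepsilon^{-2}$ independent runs, each with accuracy $\varepsilon^2$, estimates $\nu^Y(f)$ with root mean square error $O(\varepsilon)$. The cost is $\varepsilon^{-2-o(1)}$, whatever the size of the image. ◇

## 5. Applications

### 5.1 RCAR within Gibbs

Let $\mathcal Q_v$ be a $\mu_v$-reversible proposal kernel with spectral gap at least $1/K$. Let each cell, at rate one, make a proposal from $\mathcal Q_v$ and accept it by the Metropolis rule for $\nu^y$. Write $\mathcal S_t$ for the resulting semigroup.

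**Theorem 5.** *Under Assumption 1, suppose that $|f|\le1$ and that $f$ depends only on the cells in $V_r(v)$, where $r\ge1$. If $\log t\ge(Kr)^C$, then*
$$
\mathbb E\,{\rm Cov}_{\nu^Y}(f,\mathcal S_tf)\le\exp(-(\log t)^c).
$$

Stationary time averages of $f$ therefore converge in mean square, uniformly in $N$ and in the discretization.

**Example 1 (continued).** The RCAR proposal with parameter $s\in(0,1)$ replaces each coefficient $\eta$ by $\tau\eta+\xi$, with independent $\tau\sim{\rm Beta}(s\alpha,(1-s)\alpha)$ and $\xi\sim{\rm Gamma}((1-s)\alpha,1)$. It is reversible [13] and preserves polynomial degree. Its eigenfunctions are therefore the Laguerre polynomials, with eigenvalues $\mathbb E\tau^n$. The gap is $1-s$ for one coefficient, and hence for the product kernel on a cell. After enlarging $K$, Theorem 5 applies to deconvolution with the unmodified likelihood. ◇

### 5.2 The role of Assumption 1(a)

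**Proposition 1.** *For $d=2$, there are fixed cell priors and local forward maps satisfying Assumption 1(b) with the following property. For every $\ell\ge1$, if $V$ is the box of radius $\ell+1$ about the origin and $F$ is its outer layer, then $I(u_0;u_F\mid Y)\ge1/10$.*

Locality, independence and light tails alone therefore do not imply Theorem 1. Theorem 5 and Proposition 1 are proved in Appendix C.

## 6. Conclusion

For local linear inverse problems, self-decomposability can replace log-concavity as the reason that a posterior is tractable. The guarantees are averages over data from the model, and we make no claim about worst-case data. The almost linear bound is for Algorithm 1, and the rate proved for single-cell RCAR is much slower. The correlation length is polynomial in the signal-to-noise ratio $K$, but the cost contains the factor $\exp(K^C)$. We leave open whether this factor can be made polynomial, and whether the results extend to nonlocal forward maps.

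## References

1. C. Andrieu, A. Lee, S. Power, A. Q. Wang. Explicit convergence bounds for Metropolis Markov chains: isoperimetry, spectral gaps and profiles. *Ann. Appl. Probab.*, 2024.
2. C. Andrieu, A. Lee, S. Power, A. Q. Wang. Comparison of Markov chains via weak Poincaré inequalities with application to pseudo-marginal MCMC. *Ann. Statist.*, 2022.
3. R. Holley, D. Stroock. Logarithmic Sobolev inequalities and stochastic Ising models. *J. Stat. Phys.*, 1987.
4. F. Brandão, M. Kastoryano. Finite correlation length implies efficient preparation of quantum thermal states. *Comm. Math. Phys.*, 2019.
5. D. Burkholder. Sharp inequalities for martingales and stochastic integrals. *Astérisque* 157–158, 1988.
6. F. Cesi, C. Maes, F. Martinelli. Relaxation of disordered magnets in the Griffiths' regime. *Comm. Math. Phys.*, 1997.
7. R. Eldan. Thin shell implies spectral gap up to polylog via a stochastic localization scheme. *Geom. Funct. Anal.*, 2013.
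8. A. El Alaoui, R. Eldan, R. Gheissari, A. Piana. Fast relaxation of the random field Ising dynamics. arXiv:2311.06171.
9. A. El Alaoui, A. Montanari. On the computational tractability of statistical estimation on amenable graphs. arXiv:1904.03313.
10. R. Flock, S. Liu, Y. Dong, X. T. Tong. Local MALA-within-Gibbs for Bayesian image deblurring with total variation prior. arXiv:2409.09810.
11. D. Guo, S. Shamai, S. Verdú. Mutual information and minimum mean-square error in Gaussian channels. *IEEE Trans. Inform. Theory*, 2005.
12. M. Hairer, A. Stuart, S. Vollmer. Spectral gaps for a Metropolis–Hastings algorithm in infinite dimensions. *Ann. Appl. Probab.*, 2014.
13. B. Hosseini. Two Metropolis–Hastings algorithms for posterior measures with non-Gaussian priors in infinite dimensions. arXiv:1804.07833.
14. B. Hosseini, J. Johndrow. Spectral gaps and error estimates for infinite-dimensional Metropolis–Hastings with non-Gaussian priors. arXiv:1810.00297.
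15. M. Kim, V. Rao. Spectral gap inheritance for Metropolis–Hastings with reversible proposals. arXiv:2611.02381.
16. G. Last, M. Penrose. *Lectures on the Poisson Process*. Cambridge, 2017.
17. M. Morzfeld, X. T. Tong, Y. Marzouk. Localization for MCMC: sampling high-dimensional posterior distributions with local structure. arXiv:1710.07747.
18. D. Palomar, S. Verdú. Gradient of mutual information in linear vector Gaussian channels. *IEEE Trans. Inform. Theory*, 2006.
19. Y. Polyanskiy, Y. Wu. Wasserstein continuity of entropy and outer bounds for interference channels. *IEEE Trans. Inform. Theory*, 2016.
20. P. Rebeschini, R. van Handel. Phase transitions in nonlinear filtering. arXiv:1401.6450.
21. M. Röckner, F.-Y. Wang. Weak Poincaré inequalities and $L^2$-convergence rates of Markov semigroups. *J. Funct. Anal.*, 2001.
22. K. Sato. *Lévy Processes and Infinitely Divisible Distributions*. Cambridge, 1999.
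23. X. T. Tong, M. Morzfeld, Y. Marzouk. MALA-within-Gibbs samplers for high-dimensional distributions with sparse conditional structure. *SIAM J. Sci. Comput.*, 2020.
24. S. Vollmer. Dimension-independent MCMC sampling for inverse problems with non-Gaussian priors. *SIAM/ASA J. Uncertain. Quantif.*, 2015.

## Appendix A. Proof of mixing results from Section 3

### A.1 Proof of Lemma 1

We apply the data processing inequality and differentiate it. Put $Z_s=sX+U+W$ and $i(s)=I(S;Z_s\mid T)$. For $s<1$, adding an independent copy of $\xi_s$ to $Z_s$ reproduces the joint law of $(Z,S,T)$. Hence $i(s)\ge i(1)$.

Let $\mathcal G$ be either $T$ or $(S,T)$, and let $p_{\mathcal G,s}$ be the conditional density of $Z_s$ given $\mathcal G$. The conditional differential entropy is finite and satisfies
$$
h(Z_s\mid\mathcal G)=-\mathbb E\log p_{\mathcal G,1}(Z_s)-\mathbb E\,{\rm KL}(p_{\mathcal G,s}\,\|\,p_{\mathcal G,1}).
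$$
By joint convexity of relative entropy, the last expectation lies between $0$ and $(1-s)^2\mathbb E|X|^2/2$. The bound in (3) allows us to differentiate the first term under the expectation. Therefore
$$
\frac{d}{ds}h(Z_s\mid\mathcal G)\Big|_{s=1}=\mathbb E\big\langle X,\mathbb E[W\mid Z,\mathcal G]\big\rangle.
$$
Since $i(s)=h(Z_s\mid T)-h(Z_s\mid S,T)$, we obtain $\mathbb E\langle X,\Delta\rangle=i'(1)\le0$.

Finally, $\Delta$ is a function of $(Z,S,T)$ with mean zero given $(Z,T)$. Thus $\mathbb E\langle X,\Delta\rangle=\mathbb E\langle D,\Delta\rangle$. ∎

### A.2 Proof of Lemma 2

We express $D$ through finite differences of a likelihood ratio whose logarithmic gradient is $\Delta$. It suffices to prove the bound for $q\ge4$ with $e^{-q/2}$ in place of $e^{-q}$. We may center $X$. Write $\lesssim$ for inequality up to a factor $(Kq)^C$.

**Step 1: the jumps.** Realize $X$ as a Lévy process at time one, and let $\Theta$ be the sum of the squared norms of its jumps. Burkholder's square function inequality [5] gives $\|\Theta\|_q\le(2q)^2\|X\|_{2q}^2\lesssim1$. With $\rho=1+(e\|\Theta\|_q)^{1/2}$, we have
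$$
\Lambda(|z|>\rho)\le\rho^{-2q}\int|z|^{2q}\Lambda(dz)\le\rho^{-2q}\,\mathbb E\Theta^q\le e^{-q}. \tag{6}
$$

Let $p$ and $p_S$ be the densities of $Z$ given $T$ and given $(S,T)$. Define
$$
R(y)=\frac1{p(y)}\int|z|^2p(y-z)\Lambda(dz),
$$
and define $R_S$ in the same way from $p_S$. The Mecke formula [16] gives $\mathbb E[\Theta f(X)]=\int|z|^2\,\mathbb Ef(X+z)\Lambda(dz)$ for $f\ge0$. Hence $R(Z)=\mathbb E[\Theta\mid Z,T]$ and $R_S(Z)=\mathbb E[\Theta\mid Z,S,T]$. Both have $L^q$ norm at most $\|\Theta\|_q$.

**Step 2: finite differences.** Put $\omega=p_S/p$, so that $\Delta=\nabla\log\omega(Z)$. Applying (2) to the Gaussian kernel gives
$$
p_S(y)\,\mathbb E[X\mid Z=y,S,T]=-\Sigma\nabla p_S(y)+\int z\,[p_S(y-z)-p_S(y)]\Lambda(dz).
$$
Subtract $\omega(y)$ times the corresponding identity for $p$. With $D'=D+\Sigma\Delta$, evaluated at $Z=y$, this yields
$$
p_S(y)D'=\int z\,p(y-z)\,[\omega(y-z)-\omega(y)]\Lambda(dz).
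$$
Factor the bracket as a difference of squares and apply Cauchy–Schwarz:
$$
p_S(y)|D'|^2\le2(R_S+R)(y)\int p(y-z)\Big(\sqrt{\omega(y-z)}-\sqrt{\omega(y)}\Big)^2\Lambda(dz).
$$
We use this where $R_S+R\le2e\|\Theta\|_q$. The complementary event has probability at most $e^{-q}$ by (5). Also $\|\Delta\|_8\le2\|W\|_8\lesssim1$ and $\|D'\|_4\lesssim1$. Consequently
$$
\mathbb E|D'|^2\lesssim H+e^{-q/2},\qquad
H:=\mathbb E\iint p(y)\Big(\sqrt{\omega(y+z)}-\sqrt{\omega(y)}\Big)^2\Lambda(dz)\,dy. \tag{7}
$$

**Step 3: comparison with the gradient.** We have $\mathbb E[\omega(y)\mid T]=1$ for each $y$. By (6), the jumps with $|z|>\rho$ therefore contribute at most $2e^{-q}$ to $H$. For the other jumps, use
$$
\Big(\sqrt{\omega(y+z)}-\sqrt{\omega(y)}\Big)^2\le\frac{|z|^2}4\int_0^1\big(\omega|\nabla\log\omega|^2\big)(y+sz)\,ds.
$$
A change of variables gives $H\le2e^{-q}+\frac14\mathbb E[|\Delta|^2R']$, where
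$$
R'=\int_0^1\int_{|z|\le\rho}|z|^2\,\frac{p(Z-sz)}{p(Z)}\,\Lambda(dz)\,ds.
$$

Let $s_0=1/(\rho\sqrt q)$. For $s\ge s_0$, the domination property of $\Lambda$ bounds the inner integral by $s^{-2}R(Z)$. For $s<s_0$, the vector $x=sz$ satisfies $|x|\le q^{-1/2}$. The ratio
$$
\frac{p(Z-x)}{p(Z)}=\mathbb E\big[e^{\langle x,W\rangle-|x|^2/2}\mid Z,T\big]
$$
then has $L^q$ norm at most $e^{(q-1)|x|^2/2}\le2$. Thus $\|R'\|_q\le s_0^{-1}\|\Theta\|_q+2\mathbb E\Theta\lesssim1$.

Splitting at $R'=e\|R'\|_q$, and using (5) and Hölder's inequality, gives
$$
\mathbb E[|\Delta|^2R']\le e\|R'\|_q\,\mathbb E|\Delta|^2+\|\Delta\|_8^2\|R'\|_4\,e^{-q/2}.
$$
Combine this with (7), $D=D'-\Sigma\Delta$ and $\|\Sigma\|\le\mathbb E|X|^2$. ∎

### A.3 Proof of Theorem 1

By the chain rule and Remark 1, it suffices to treat $B=\{v\}$, $A=\emptyset$ and $O=V$. Put $S=u_F$. We first show that $S$ barely moves the posterior mean of $X_v$, even when $X_v$ is also observed directly. We then integrate over the precision of that extra observation.

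**Step 1: decay for posterior means.** For $t>0$, let $Y^t=\sqrt t\,X_v+W'$, where $W'$ is fresh standard Gaussian noise. Define
$$
D_w=\mathbb E[X_w\mid Y,Y^t,S]-\mathbb E[X_w\mid Y,Y^t],\qquad \Delta_a=\sum_{w\in\bar a}(D_w)_a,
$$
$$
\Phi(r)=t\,\mathbb E|D_v|^2+\sum_{a\in V_r(v)}\mathbb E|\Delta_a|^2.
$$
Up to sign, $\Delta_a$ and $\sqrt t\,D_v$ are differences of nested conditional expectations of $W_a$ and $W'$. Hence $\Phi(\ell)\le CK\ell^d$, uniformly in $t$.

Every cell in $V_\ell(v)$ is independent of $S$. For $w\ne v$ in this ball, apply Lemma 1 with $X=X_w$, $Z=Y_{\bar w}$, and $T$ the remaining data, including $Y^t$. For $w=v$, apply it with $X=(X_v,\sqrt t\,X_v)$ and $Z=(Y_{\bar v},Y^t)$. This gives
$$
\mathbb E\langle D_w,\Delta_{\bar w}\rangle+\mathbf 1_{w=v}\,t\,\mathbb E|D_v|^2\le0.
$$

Sum over $w\in V_r(v)$, where $3\le r\le\ell$. For each $a\in V_{r-1}(v)$, the terms containing $\Delta_a$ add up to $\mathbb E|\Delta_a|^2$. All remaining terms come from cells at distance $r-1$ or $r$ from $v$. Therefore
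$$
\Phi(r-1)\le\sum_{w:\ |w-v|\in\{r-1,r\}}\big(\mathbb E|D_w|^2+\mathbb E|\Delta_{\bar w}|^2\big).
$$
For these cells, $\bar w\subset V_{r+1}(v)\setminus V_{r-3}(v)$. Lemma 2 now gives, with $\kappa=(Kq)^{C_1}$ for a constant $C_1\ge1$,
$$
\Phi(r-3)\le\kappa\big(\Phi(r+1)-\Phi(r-3)\big)+\kappa\,\ell^de^{-q}.
$$
Rearrange and iterate over $r=3,7,\dots,4n-1$, where $n=\lfloor\ell/4\rfloor$:
$$
\Phi(0)\le\Big(\frac\kappa{\kappa+1}\Big)^nCK\ell^d+n\,\ell^de^{-q}.
$$
Choose $\gamma=1/(8C_1)$ and $q=\ell^{2\gamma}$. For $\ell\ge K^C$ we have $K\le q$, so $\kappa\le\sqrt\ell$. We conclude that
$$
t\,\mathbb E|D_v|^2\le\delta:=e^{-q/2}\qquad\text{for all }t>0. \tag{8}
$$

**Step 2: from means to information.** Given $(u_v,Y)$, the variable $Y^t$ is independent of $S$. Thus
$$
I(u_v;S\mid Y)=I(Y^t;S\mid Y)+I(u_v;S\mid Y,Y^t).
$$
The first term equals $I(X_v;Y^t\mid Y)-I(X_v;Y^t\mid Y,S)$. At each precision, the two mean square errors in (4) differ by $\mathbb E|D_v|^2$. By (8), this term is at most
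$$
\tfrac12\int_0^t\min\big(\mathbb E|X_v|^2,\ \delta/s\big)\,ds.
$$
For the second term, independence of the cells and (4) give
$$
I(u_v;S\mid Y,Y^t)\le I(u_v;u_{V\setminus\{v\}},Y\mid Y^t)=I(X_v;X_v+W_{\bar v}\mid Y^t)\le\tfrac12\mathbb E\big|X_v-\mathbb E[X_v\mid Y^t]\big|^2\le\frac{3^dm}{2t}.
$$
Take $t=1/\delta$. Then $I(u_v;S\mid Y)\le CK^2\delta+\delta\log(1/\delta)\le\exp(-\ell^\gamma)$ for $\ell\ge K^C$. ∎

## Appendix B. Proof of sampling results from Section 4

All spaces are standard Borel. Kernels and maximal couplings can therefore be realized measurably from independent uniform variables.

### B.1 Proof of Theorem 2

We use heat-bath updates to steer two independent posterior samples toward a common, locally generated reference field. With high probability they end up differing on at most $J$ cubes, and a single block covers the difference.

**Step 1: the coupling.** Color the cubes by their grid position modulo $5$, and order the $5^d$ colors. For a cube $Q$, let $Q^+$ be its union with the adjacent cubes, including diagonal neighbors. Let $A_Q$ be the union of the cubes in $Q^+$ with earlier colors, and put $\Gamma_Q=Q^+\setminus A_Q$. Define two conditional laws of $u_Q$ in the model (1):
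$$
\pi_Q={\rm Law}\big(u_Q\mid Y,\ u_{V\setminus\Gamma_Q}\big),\qquad
\rho_Q={\rm Law}\big(u_Q\mid Y_{\overline{Q^+}},\ u_{A_Q}\big).
$$
The law $\pi_Q$ depends only on data and cells within distance two of $Q^+$, and it depends on the data only through $Y_{\overline{Q^+}}$. Theorem 1 therefore gives
$$
\mathbb E\,{\rm KL}(\pi_Q\|\rho_Q)=I\big(u_Q;u_{V\setminus Q^+}\mid Y_{\overline{Q^+}},u_{A_Q}\big)\le\ell^de^{-\ell^\gamma}. \tag{9}
$$

Given $Y=y$, start from independent $u,u'\sim\nu^y$. Visit the cubes in order of color, and at each cube $Q$ do the following.

1. Draw a reference value $\tilde u_Q$ from $\rho_Q$, evaluated at $\tilde u_{A_Q}$.
2. Make a heat-bath update of $u$ on $\Gamma_Q$, with the new $u_Q$ maximally coupled to $\tilde u_Q$.
3. Do the same for $u'$, using the same $\tilde u_Q$ and otherwise fresh randomness.

Each copy undergoes a sequence of heat-bath updates, so it has law $\nu^y$ throughout. Its values on $Q$ never change after $Q$ is visited. Denote the final states by $u^*$ and $u'^*$.

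**Step 2: counting disagreements.** Now let $Y$ be random. Call $Q$ *defective* if $u^*_Q\ne\tilde u_Q$. Call it a *source* if, in addition, $u^*_{A_Q}=\tilde u_{A_Q}$.

When $Q$ is visited, the data and the current state $u$ have the joint law (1). By (9) and Pinsker's inequality, $Q$ is a source with probability at most $(\ell^de^{-\ell^\gamma})^{1/2}$. A defective cube is either a source or adjacent to a defective cube of an earlier color. It therefore lies within $5^d$ grid steps of a source. Since $N\le L^{2d/\gamma}$, we obtain
$$
N\max_Q\mathbb P(Q\text{ is defective})\le e^{-\ell^\gamma/4}.
$$

The initial pair $(u,Y)$ is generated by the independent variables $u_v$ and $W_a$. Updates of the same color do not interact. Hence the event that $Q$ is defective depends only on those variables, and on the update randomness, within distance $C\ell$ of $Q$. The cubes thus split into $C_2=C_2(d)$ classes, within each of which these events are independent.

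If more than $J/2$ cubes are defective, then some class contains at least $J/(2C_2)$ of them. A union bound over subsets of each class gives
$$
\mathbb P(\text{more than }J/2\text{ defective cubes})\le C_2\exp\big(-J\ell^\gamma/(8C_2)\big)\le\tfrac12e^{-L}.
$$
The same bound holds for $u'^*$ by symmetry. Let $\beta(y)$ be the conditional probability that $u^*$ and $u'^*$ differ on more than $J$ cubes. Then $\mathbb E\beta(Y)\le e^{-L}$.

**Step 3: a weak Poincaré inequality.** Fix $y$, and take all norms in $L^2(\nu^y)$. Put
$$
\mathcal D(f)=\sum_\Gamma\|f-\Pi_\Gamma f\|^2,
$$
where the sum runs over nonempty unions of at most $J$ cubes. The sampler chooses each such union with probability at least $N^{-J}$. Therefore $\mathcal D(f)\le N^J\langle f,(I-P_y)f\rangle$.

A stationary heat-bath update of $\Gamma$ changes $f$ by $2\|f-\Pi_\Gamma f\|^2$ in mean square. The sets $\Gamma_Q$ are distinct, and there are at most $N$ of them. For the initial state $u$, Cauchy–Schwarz gives $\mathbb E(f(u)-f(u^*))^2\le2N\mathcal D(f)$, and likewise for $u'$.

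If $u^*$ and $u'^*$ agree outside $\Gamma$, then $\Pi_\Gamma f(u^*)=\Pi_\Gamma f(u'^*)$. Summing over $\Gamma$ gives
$$
\mathbb E(f(u^*)-f(u'^*))^2\le4\mathcal D(f)+\beta(y)({\rm osc}f)^2.
$$
Since $2{\rm Var}f=\mathbb E(f(u)-f(u'))^2$, it follows that
$$
{\rm Var}f\le C_*\langle f,(I-P_y)f\rangle+2\beta(y)({\rm osc}f)^2,\qquad C_*=12N^{J+1}.
$$

The operator $P_y$ is an average of orthogonal projections, so ${\rm Var}(P_yf)\le{\rm Var}f-\langle f,(I-P_y)f\rangle$. It also does not increase oscillation. Iteration yields
$$
{\rm Var}(P_y^tf)\le\big(e^{-t/C_*}+2\beta(y)\big)({\rm osc}f)^2.
$$
Finally, $\log(LC_*)\le CJ\log L\le L^{1-c}$. ∎

### B.2 Proof of Theorem 3

We sample small pieces of the block separately, and correct for their interactions with one more rejection step.

Fix the chosen block $\Gamma$. Its size $n$ is at most $J\ell^d\le CL^{1+1/(2d)}$. For $a\in\bar\Gamma$, define the reduced data and likelihood factors
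$$
\hat Y_a=Y_a-\sum_{v\in\bar a\setminus\Gamma}G_{av}u_v,\qquad
\lambda_a(u_\Gamma)=\exp\Big(-\tfrac12\Big|\hat Y_a-\sum_{v\in\bar a\cap\Gamma}G_{av}u_v\Big|^2\Big).
$$

Take a new grid of side $s=\lceil n^{1/(d+1)}\rceil$. For $j\ge1$, let $O_j$ consist of those $a\in\bar\Gamma$ for which $\bar a$ lies in the $j$th tile. Let $O_0$ contain the remaining points of $\bar\Gamma$. Under a uniformly random shift of the grid, each $a$ belongs to $O_0$ with probability at most $2d/s$. By trying all shifts, we can therefore arrange that $|O_j|\le Cn^{d/(d+1)}$ for every $j\ge0$.

In each tile $j$, draw the cells of $\Gamma$ from the prior until a draw is accepted, using acceptance probability $\prod_{a\in O_j}\lambda_a$. Accept the combined configuration with probability $\prod_{a\in O_0}\lambda_a$, and otherwise start again. The output has exactly the heat-bath law.

Let $z_j$ for $j\ge1$, and $z_0$, be the success probabilities of these loops given $\hat Y$. By Wald's identity, the conditional expected cost is at most $(Kn)^C\sum_{j\ge1}(z_0z_j)^{-1}$, where the sum is over tiles meeting $\Gamma$.

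Up to Gaussian normalizing factors that are at least one, $z_j$ is the density of $\hat Y_{O_j}$ at its observed value. In the same sense, $z_0$ is the conditional density of $\hat Y_{O_0}$ given the other reduced data. Put $r=L^{b+2}$ and $\mathcal T=\{\max_a|\hat Y_a|\le r\}$. Integrating first over $\hat Y_{O_0}$ and then over $\hat Y_{O_j}$ cancels both densities, so
$$
\mathbb E\big[\mathbf 1_{\mathcal T}(z_0z_j)^{-1}\big]\le(2r)^{m(|O_0|+|O_j|)}\le\exp\big(CKL^{(2d+1)/(2d+2)}\log L\big).
$$
This proves the cost bound for $L\ge K^C$. Assumption 1(b) and (5), with $q=2L$, give $\mathbb P(\mathcal T^c)\le3^dn\,e^{-2L}\le e^{-L}$. ∎

### B.3 Proof of Theorem 4

We first take $B=V$ and ignore the stopping rule.

A covariance computation shows that $Z_{aj}=(Gu)_a/\sqrt M+W_{aj}$, where the $W_{aj}$ are independent standard Gaussian vectors that are independent of $u$. After $j$ of these have been revealed at $a$, their sum divided by $\sqrt j$ is sufficient. This statistic has the form (1) with $G_{av}$ multiplied by $\sqrt{j/M}$. Every intermediate posterior therefore comes from a model satisfying Assumption 1, and the last one is $\nu^Y$.

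Consider one stage, which reveals $Z=Z_{aj}$. Let $\nu_-$ and $\nu_+$ be the posteriors before and after it. Put $h=d\nu_-/d\nu_+$ and $x(u)=(Gu)_a/\sqrt M$.

**Step 1: the old posterior is a warm start.** Given the data, draw $u'\sim\nu_-$. Unconditionally, $u'$ has law $\mu$. By (5), the prior probability that $|x|>1/L$ is at most $e^{-L}$. Markov's inequality and a Gaussian tail bound then show that, with probability at least $1-5e^{-L}$,
$$
|x(u')|\le1/L,\qquad |Z|\le L/10,\qquad \nu_+(|x|>1/L)\le1/2.
$$
On this event, split the integral
$$
h(u')=\int\exp\big(\tfrac12|Z-x(u')|^2-\tfrac12|Z-x(u)|^2\big)\nu_-(du)
$$
according to whether $|x(u)|\le1/L$. The first part is at most $2$. The second equals $h(u')\,\nu_+(|x|>1/L)$. Hence $h(u')\le4$. With $h_0=\min(h,4)$, we obtain
$$
\mathbb E\|h-h_0\|_{L^1(\nu_+)}\le\mathbb E\,\nu_-(h>4)\le5e^{-L}. \tag{10}
$$

**Step 2: the error of one stage.** Put $\Gamma=V_R(a)$. The new observation is a function of $u_{\bar a}$ and fresh noise. By Theorem 1, its mutual information with $u_{V\setminus\Gamma}$, given the earlier data, is at most $3^de^{-L}$. Pinsker's inequality gives
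$$
\mathbb E\|\Pi_\Gamma h-1\|_{L^1(\nu_+)}\le Ce^{-L/2}. \tag{11}
$$

Given $u_{V\setminus\Gamma}$, the measure $\nu_+$ is the posterior of a reduced model indexed by $\bar\Gamma$, in which the cells outside $\Gamma$ are trivial. This model has at most $(2R+3)^d\le L^{2d/\gamma}$ cells. Let $P$ be its block sampler. Apply Theorem 2 for each value of the data and the frozen cells, and average using Remark 1:
$$
\mathbb E\|P^th_0-\Pi_\Gamma h_0\|^2_{L^2(\nu_+)}\le48e^{-L}. \tag{12}
$$
By reversibility, $\nu_-P^t$ has density $P^th$ with respect to $\nu_+$. Thus (10)–(12) give $\mathbb E\,d_{TV}(\nu_-P^t,\nu_+)\le Ce^{-L/2}$.

Condition on all the $Z_{aj}$. Markov kernels contract total variation, so the errors of the stages add. At the end of every stage, the expected distance from the current posterior is at most
$$
\eta=CNMe^{-L/2}.
$$
Since $N/\varepsilon\le e^{L/10}$, we have $\eta\le\min(\varepsilon/2,e^{-L/4})$. By convexity, the final error bound also holds when we condition only on $Y$.

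**Step 3: the cost.** Note that $P^sh_0\le4$ for every $s$. By Step 2 and (10), the conditional law of the state before any block update is bounded by $4\nu_+$ plus a measure of expected mass at most $2\eta$. With $\tau=e^{L/4}$, Theorem 3 gives, for that update,
$$
\mathbb E\min({\rm cost},\tau)\le4\exp(L^{1-c})+\tau(2\eta+4e^{-L})\le C\exp(L^{1-c}).
$$
There are $NMt$ updates. After decreasing $c$, the total cost truncated at $\tau$ therefore has expectation at most $N\exp(L^{1-c})$. The stopping rule is triggered with probability at most $N\exp(L^{1-c})/\tau\le\varepsilon/2$. This proves the theorem for $B=V$.

**Step 4: local marginals.** For general $B$, put $r=\lceil K^C+\log^{1/\gamma}(4|B|/\varepsilon^2)\rceil$. Let $F$ be the set of cells farther than $r$ from $B$, and let $O$ be the set of cells within distance $r+1$ of $B$. The data outside $O$ are functions of $u_F$ and independent noise. Hence
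$$
I(u_B;Y\mid Y_O)\le I(u_B;u_F\mid Y_O)\le\varepsilon^2/4.
$$
By Pinsker's inequality, discarding those data changes the posterior of $u_B$ by at most $\varepsilon/2$ in expected total variation. Run Algorithm 1 with accuracy $\varepsilon/2$ on the remaining model. It has at most $|B|(2r+5)^d$ cells, which gives the stated cost. ∎

## Appendix C. Proof of results in Section 5

### C.1 Proof of Theorem 5

We localize using Theorem 1, and then compare with the prior chain as in Holley and Stroock [3].

Let $\ell\ge\max(r,K^C)$ be an integer, and put $\Gamma=V_{2\ell}(v)$ and $g=\mathcal S_tf$. Then $|g|\le1$. By the spectral theorem, the Dirichlet form of the chain satisfies $\mathcal E(g)\le1/t$. Under $\nu^y$,
$$
{\rm Cov}(f,g)\le\|\Pi_\Gamma f-\nu^y(f)\|_1+\|g-\Pi_\Gamma g\|_2.
$$
By Theorem 1 and Pinsker's inequality, the first term has expectation at most $C\ell^{d/2}e^{-\ell^\gamma/2}$.

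For the second term, fix the cells outside $\Gamma$. The conditional posterior is $z^{-1}e^{-\Psi}\mu_\Gamma$, where $\Psi=-\sum_{a\in\bar\Gamma}\log\lambda_a\ge0$ in the notation of Section B.2. Its Metropolis Dirichlet form $\mathcal E_\Gamma$ is the form of the prior chain weighted by $z^{-1}\min(e^{-\Psi(u)},e^{-\Psi(u')})$.

The Poincaré inequality for the prior tensorizes. For any $H>0$, separate the transitions on which $\Psi\le H$ at both ends. This gives
$$
{\rm Var}(g\mid u_{V\setminus\Gamma})\le z^{-1}{\rm Var}_{\mu_\Gamma}(g)\le Ke^H\mathcal E_\Gamma(g)+4Kz^{-1}\mu_\Gamma(\Psi>H).
$$
By (5), all the reduced data satisfy $|\hat Y_a|\le\ell$, except with probability at most $e^{-\ell^c}$. On that event, Jensen's inequality gives $z\ge\exp(-C\ell^{d+2})$. Also, (5) with $q=\ell^{d+3}$ gives $\mu_\Gamma(\Psi>\ell^{C_3})\le\exp(-\ell^{d+3})$ for a constant $C_3$.

The average of $\mathcal E_\Gamma(g)$ over the frozen cells is at most $\mathcal E(g)$. Taking $H=\ell^{C_3}$, we obtain
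$$
\mathbb E\|g-\Pi_\Gamma g\|_2^2\le K\exp(\ell^{C_3})/t+2e^{-\ell^c}.
$$
The choice $\ell=\lfloor(\frac12\log t)^{1/C_3}\rfloor$ completes the proof. ∎

### C.2 Proof of Proposition 1

We construct linear observations that reveal only the products of neighboring hidden signs.

Let $\varphi$ be a probability density with $\varphi(x)\le Ce^{-c\sqrt{|x|}}$ whose characteristic function $\hat\varphi$ is supported in $[-1,1]$. One example is the normalized square of the Fourier transform of the bump function $\exp(-1/(1-4t^2))\mathbf 1_{|t|<1/2}$.

Each cell carries a uniform sign $s_v$. For each of its four lattice edges, it also carries $n$ variables with density $\varphi(x)(1+s_v\cos3x)$, all independent given $s_v$. Assumption 1(b) holds with $b=2$. On each edge $\{v,w\}$ of $V$, we observe the $n$ sums of corresponding variables in standard Gaussian noise.

The translates of $\hat\varphi$ by $0$ and $\pm3$ have disjoint supports. Given the signs, each sum therefore has characteristic function
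$$
\hat\varphi(t)^2+\tfrac14s_vs_w\big(\hat\varphi(t-3)^2+\hat\varphi(t+3)^2\big).
$$
This is unchanged when all signs are flipped, so $s_0$ is uniform given $Y$. The two values of $s_vs_w$ give different laws. For any $p>0$ and sufficiently large $n$, we thus obtain tests of the edge products that err independently given the signs, each with probability at most $p$.

Now apply a Peierls argument. Among sign configurations that agree with the truth on $F$, choose one that contradicts the fewest tests. Suppose that it is wrong at the origin, and consider the outer contour of the cluster of wrong signs containing the origin. On every edge crossing this contour, the chosen product is wrong. Flipping all signs inside the contour changes only these products. By minimality, at least half of the tests on the contour are therefore wrong.

For small $p$, the probability of this event is at most
$$
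\sum_{k\ge4}k3^k(2\sqrt p)^k\le\tfrac14.
$$
Fano's inequality gives $I(u_0;u_F\mid Y)\ge\log2-h_2(1/4)>1/10$, where $h_2$ is the binary entropy. ∎
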